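\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[The error term in repeated games]{The Error Term in Repeated Games\\ with Incomplete Information on One Side}
\author{Claude}
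\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the second-order term in the Aumann--Maschler theorem, for
arbitrary stage weights and without assuming that the nonrevealing game is
fair. The error, divided by the $\ell^2$-norm of the weights, converges to
the value of a martingale control problem with reward carried by the contact
set $\{u=\Cav u\}$. This holds for any finite number of states if the optimal
strategies of the uninformed player in the nonrevealing game are continuous
at all but finitely many contact points. The matching lower bound holds for
every finite game. When those strategies are unique, we characterize the
games whose error has exact order $n^{-1/2}$. A game with three states and a
segment of discontinuities shows that the limit over general weights need
not exist.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the speed of convergence in zero-sum repeated games with
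incomplete information on one side. Let $v_\theta(p)$ be the value of such a
game with prior $p$ and stage weights $\theta=(\theta_m)$, and let $u$ be the
value of the nonrevealing game. We look for an expansion
\begin{equation}\label{E:expansion}
v_\theta(p)=\Cav u(p)+\Psi(p)\,|\theta|_2+o(|\theta|_2)
\qquad\text{as } |\theta|_\infty/|\theta|_2\to0.
\end{equation}
For the $n$-stage game, $|\theta|_2=n^{-1/2}$. The coefficient will be
\begin{equation}\label{E:Psi}
\Psi(p)=\sup\E\int_0^1\psi\Bigl(q_s,\frac{d\qv{q}_s}{ds}\Bigr)\,ds,
\end{equation}
where $q$ runs through continuous martingales of beliefs with $q_0=p$ and
$\E\Cav u(q_1)=\Cav u(p)$. The reward $\psi$ is computed from the optimal
strategies of the nonrevealing game.

Aumann and Maschler \cite{AM} bounded the error of the $n$-stage game by
$O(n^{-1/2})$, and Zamir \cite{Zamir} showed that this order occurs. Mertens
and Zamir (\cite{MZ76} and \cite{MZ95}) found the exact constant, in terms of
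the normal distribution, for two states and $2\times2$ matrices.

For more states, the closest work is that of De~Meyer (\cite{DM96a},
\cite{DM96b}, and \cite{DM99}). In \cite{DM96a}, the function $u$ vanishes,
the matrices are square, and the informed player has a unique optimal
nonrevealing strategy, which is completely mixed and independent of $p$.
Convergence is proved there provided that a certain PDE has a regular
solution. Sandomirskiy \cite{Sand} gave a weaker sufficient condition for the
order $n^{-1/2}$, again with $u\equiv0$, and recorded the existence of the
limit as an open problem. Related martingale control problems were studied by
De~Meyer \cite{DM10} and Gensbittel \cite{Gens}. General weights were treated
at first order by Cardaliaguet, Laraki, and Sorin \cite{CLS}.

We prove \eqref{E:expansion} for general $u$ and any number of states and
actions, under a continuity assumption on the optimal nonrevealing strategies
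of the uninformed player. De~Meyer's games satisfy it, with no hypothesis on
a PDE. Without the assumption, \eqref{E:expansion} is false: we give a game
with three states for which it holds with no coefficient at all. We do not
decide whether, for games that violate the assumption, the rescaled error
still converges along the particular sequence of $n$-stage games.

The main difficulty is that the informed player gains only while the belief
lies in the contact set $\{u=\Cav u\}$. This set can be curved and singular,
and can have any dimension. Thus $\psi$ is discontinuous and may vanish
Lebesgue almost everywhere. The Bellman equation of \eqref{E:Psi} is also
degenerate, so the usual comparison theorems do not apply.

We proceed as follows. The argument of Barles and Souganidis \cite{BS} shows
that a limit of the rescaled values is a supersolution along each smooth piece
of the contact set. Curvature enters through a normal supergradient. We then
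test this supersolution along a given martingale, instead of comparing it
pointwise with a subsolution. A similar principle underlies the viscosity
theory of Ekren, Keller, Touzi, and Zhang \cite{EKTZ}. Here it turns the
desired bound into an inequality between random measures in time, which can
be checked on one piece at a time. On each piece we mollify in the tangential
directions only, a variant of Krylov's shaking of coefficients \cite{Krylov}.
The upper bound follows from weak convergence after a time change.

Section~2 fixes the notation, and Section~3 contains the main results. The
supersolution property is derived in Section~4 and the lower bound in
Section~5. Convergence is proved in Section~6. Section~7 treats the exact
order and the counterexample. Appendix~A lists the standard facts that we
use.

\section{Setup}
\subsection{Notation and preliminaries}
Let $K$, $I$, and $J$ be finite sets, and let $A_{ij}\in\R^K$ for $i\in I$,
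$j\in J$. Write $\Delta(\cdot)$ for the set of probability vectors, and put
$\Delta:=\Delta(K)$ and $H:=\{\xi\in\R^K:\sum_k\xi^k=0\}$. Let $\mathbb S_+$ be the
cone of symmetric nonnegative operators on $H$. Vectors and matrices carry
the Euclidean norm, and $\ri$ denotes the relative interior.

An \emph{evaluation} is a probability vector $\theta=(\theta_m)_{m\ge1}$. A
state $k$ is drawn according to $p\in\Delta$ and told to Player~1 only. At
stage $m$, the players simultaneously choose $i_m\in I$ and $j_m\in J$, and
these actions are announced. Player~1 maximizes and Player~2 minimizes
$\E\sum_m\theta_mA^k_{i_mj_m}$. The value is $v_\theta(p)$.

For $y\in\Delta(J)$, put $A_iy:=\sum_jy_jA_{ij}$. The \emph{nonrevealing
game} is the matrix game $(\ip{p}{A_{ij}})_{ij}$. Its value is $u(p)$, and its
sets of optimal strategies are $X(p)\subset\Delta(I)$ and
$Y(p)\subset\Delta(J)$. The least concave majorant $\Cav u$ of $u$ is
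continuous. Put
\[
e_\theta(p):=\frac{v_\theta(p)-\Cav u(p)}{|\theta|_2},\qquad
\mu(\theta):=\frac{|\theta|_\infty}{|\theta|_2}.
\]

\begin{definition}
A \emph{splitting} is a pair $(x,\xi)\in\Delta(I)\times H^I$ with
$\sum_ix_i\xi_i=0$. Its covariance and its payoff at $p$ are
\[
\Cov(x,\xi):=\sum_ix_i\xi_i\xi_i^\top,\qquad
g(p,x,\xi):=\min_j\sum_ix_i\ip{p+\xi_i}{A_{ij}}.
\]
\end{definition}

\subsection{Standing conventions}\label{SS:conv}
Fix a prior $p^0$. Let $F$ be the largest convex subset of $\Delta$ that has
$p^0$ in its relative interior and on which $\Cav u$ is affine. Put
\[
Z:=\{p\in F:u(p)=\Cav u(p)\}.
\]

In the proofs, we delete the states that have probability zero under $p^0$.
There is then an $\ell\in\R^K$ with $\ip{\cdot}{\ell}\ge\Cav u$ and equality at
$p^0$. We subtract $\ell$ from every $A_{ij}$. This changes neither
$e_\theta$, $X$, $Y$, nor the function $\psi$ defined below. Hence we may
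assume that
\[
u\le0\quad\text{on }\Delta,\qquad \Cav u(p^0)=0.
\]
Then $F$ is the smallest face of $\{\Cav u=0\}=\conv\{u=0\}$ that contains
$p^0$. In particular, $F$ and $Z$ are compact and semialgebraic, and
$F=\conv Z$. We count $F$ among its own faces. Put
$C_0:=\max_{i,j}|A_{ij}|$.

\subsection{The recursive formula}
Given $\theta$, put $\eps_m:=\theta_m/|\theta|_2$ and
$t_m:=\sum_{l<m}\eps_l^2$. Let $V_m$ be the value of the game with weights
$(\eps_m,\eps_{m+1},\ldots)$, so that $V_1(p^0)=e_\theta(p^0)$. It is classical
(see \cite{AM} and \cite{MSZ}) that $V_m$ is concave and continuous and that
\begin{equation}\label{E:rec}
V_m(p)=\max\Bigl\{\eps_mg(p,x,\xi)+\sum_ix_iV_{m+1}(p+\xi_i)\Bigr\}.
\end{equation}
The maximum is over all splittings with $p+\xi_i\in\Delta$. If $\eps_m=0$,
then $V_m=V_{m+1}$, so we may assume that $\eps_m>0$ whenever $t_m<1$.

Starting from $p_m=p$, maximizers in \eqref{E:rec} generate a martingale
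$(p_l)_{l\ge m}$, with splittings $(x_l,\xi_l)$ and payoffs $g_l$. We call it
an \emph{optimal martingale}. Testing with any $y\in Y(p)$ gives
\begin{equation}\label{E:g}
g(p,x,\xi)\le u(p)+\sum_ix_i\ip{\xi_i}{A_iy}\le u(p)+C_0\sqrt{\tr\Cov(x,\xi)}.
\end{equation}
Moreover, $\E\sum_l\tr\Cov(x_l,\xi_l)\le1$. By the inequalities of Jensen and
Cauchy--Schwarz, for $m\le m'\le\infty$,
\begin{equation}\label{E:AM}
\E\sum_{m\le l<m'}\eps_lg_l\le\Cav u(p)\sum_{m\le l<m'}\eps_l+C_0\sqrt{t_{m'}-t_m}.
\end{equation}
At a point $p\in Z$, Player~1 can use $x\in X(p)$ and $\xi=0$. Together with
\eqref{E:AM} and concavity, this yields $V_m\ge0$ on $F$ and
\begin{equation}\label{E:mono}
0\le V_m-V_{m'}\le C_0\sqrt{t_{m'}-t_m}\quad\text{on $Z$},
\end{equation}
where $V_\infty:=0$ and $t_\infty:=1$.

\section{The limit problem and main results}
\begin{definition}
Let $p\in\Delta$ and $a\in\mathbb S_+$. If $u(p)=\Cav u(p)$, put
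\[
\psi(p,a):=\max\Bigl\{\min_{y\in Y(p)}\sum_ix_i\ip{\xi_i}{A_iy}:\
x\in X(p),\ \Cov(x,\xi)\le a\Bigr\},
\]
where $(x,\xi)$ runs through splittings. Otherwise, put $\psi(p,a):=0$.
\end{definition}

\begin{lemma}\label{L:psi}
The function $\psi$ is semialgebraic. In $a$, it is nonnegative,
nondecreasing, concave, and homogeneous of degree $1/2$, and
\begin{equation}\label{E:holder}
|\psi(p,a)-\psi(p,a')|\le C_0|a^{1/2}-a'^{1/2}|.
\end{equation}
\end{lemma}
\begin{proof}
In the variables $\omega_i=x_i\xi_i$, the constraints on $\xi$ say that
$\sum_i\omega_i=0$ and
\begin{equation}\label{E:schur}
\ip{v}{av}+2\sum_i\lambda_i\ip{v}{\omega_i}+\sum_ix_i\lambda_i^2\ge0
\quad\text{for all $v\in H$, $\lambda\in\R^I$.}
\end{equation}
These conditions are closed and convex in $(a,x,\omega)$, and the objective is
concave in $\omega$. Hence the maximum is attained and is concave in $a$. If
$\Cov(x,\xi)\le a$, then $\xi_i=a^{1/2}\zeta_i$ on the support of $x$, for a
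splitting $(x,\zeta)$ with $\Cov(x,\zeta)\le\mathrm{Id}$. Replacing $a^{1/2}$
by $a'^{1/2}$ proves \eqref{E:holder}. The other claims follow from the
definition and (A1) in the appendix.
\end{proof}

\begin{definition}
An \emph{It\^o martingale} is a continuous $\Delta$-valued martingale $q$ with
$d\qv{q}_s=a_s\,ds$ for some $\mathbb S_+$-valued process $a$. Define
$\Psi(p)$ by \eqref{E:Psi}, the supremum being over all It\^o martingales with
$q_0=p$ and $\E\Cav u(q_1)=\Cav u(p)$.
\end{definition}

For $p=p^0$, the last condition means that $q$ takes values in $F$.

\begin{theorem}[Lower bound]\label{T:lower}
For every finite game,
$\liminf_{\mu(\theta)\to0}e_\theta(p^0)\ge\Psi(p^0)$.
\end{theorem}

The map $Y$ is always upper semicontinuous. It is \emph{lower semicontinuous}
at $p$ if, whenever $p_n\to p$ in $\Delta$, every $y\in Y(p)$ is a limit of
points $y_n\in Y(p_n)$. This is the case if $Y(p)$ is a singleton.

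\begin{assumption}\label{A:lsc}
The map $Y$ is lower semicontinuous at all but finitely many points of $Z$.
\end{assumption}

Nothing is assumed about $X$ or about the shape of $Z$.

\begin{theorem}[Convergence]\label{T:conv}
Under Assumption~\ref{A:lsc},
$\lim_{\mu(\theta)\to0}e_\theta(p^0)=\Psi(p^0)$. In particular, the $n$-stage
value $v_n$ and the $\lambda$-discounted value $v_\lambda$ satisfy, at $p^0$,
\[
v_n=\Cav u+\frac{\Psi+o(1)}{\sqrt n},\qquad
v_\lambda=\Cav u+(\Psi+o(1))\sqrt{\lambda/2}.
\]
\end{theorem}

By Fort's theorem \cite{Fort}, an upper semicontinuous map from $\Delta$ to
the compact subsets of $\Delta(J)$ is lower semicontinuous on a dense set. For
$Y$, the exceptional set is semialgebraic, so its dimension is smaller than
that of $\Delta$. This gives the following.

\begin{cor}\label{C:two}
The expansion \eqref{E:expansion} holds for every game with two states.
\end{cor}

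The next result says when the coefficient is positive. For $u\equiv0$, the
positivity of $\liminf\sqrt n\,v_n$ in this situation is due to Sandomirskiy
\cite{Sand}.

\begin{theorem}[Exact order]\label{T:order}
Suppose that $Y(p)=\{y(p)\}$ for every $p\in Z$. Then $\Psi(p^0)>0$ if and
only if there is a face $G$ of $F$ such that $y(\cdot)$ takes infinitely many
values on $Z\cap\ri G$.
\end{theorem}

\begin{example}\label{Ex:curves}
Let $|K|=3$. Identify $\Delta$ with the triangle of points $p=(s,\nu)$ with
vertices $(-1,-1)$, $(1,-1)$, and $(0,1)$. Write a given polynomial as
$P=\sum_{l=0}^Lc_lP_l$, where $P_0=1$ and, for $l\ge1$, $P_l=\sigma_lP_{l'}$ with
$l'<l$ and $\sigma_l\in\{s,\nu\}$. With $x_0:=1$, consider the payoff
\[
\sum_{l=0}^Lc_lx_l+\sum_{l=1}^Ly_l(x_l-\sigma_lx_{l'})+x_{L+1}(y_{L+1}-s),
\qquad x,y\in\R^{L+1}.
\]
It is affine in each of $x$, $y$, and $p$. For every $p$, it has exactly one
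critical point $(x,y)$. Take as pure actions the vertices of two simplices
that contain all these $x$ and $y$ in their interiors. Then the critical point
is the unique saddle point, $u=P$, and $y_{L+1}(p)=s$.

Let $p^0$ be interior to the convex hull of $\{P=0\}\cap\Delta$. For
$P=-(\nu-s^2)^2$, every point of $Z$ is extreme in $F$, so the error is
$o(n^{-1/2})$. For $P=-(\nu-s^3)^2$, the part of $Z$ near the origin is
interior to $F$, so the error has exact order $n^{-1/2}$. In both cases, $Z$
contains no segment.
\end{example}

Finally, the finite set in Assumption~\ref{A:lsc} cannot be replaced by a
segment, and Corollary~\ref{C:two} does not extend to three states.

\begin{theorem}[Nonconvergence]\label{T:counter}
There are a game with three states and a prior $p^0$ such that $Z$ is a
segment, $\Psi(p^0)=0$, and the following holds:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
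\item For every $n$, $\sqrt n\,(v_n(p^0)-\Cav u(p^0))\ge1/64$.
\item There are nonincreasing evaluations $\theta^n$ with $\mu(\theta^n)\to0$
and $e_{\theta^n}(p^0)\to0$.
\end{enumerate}
\end{theorem}

\section{Supersolutions along the contact set}
In this section and the next, the game is arbitrary.

\subsection{One stage}
The following lemma is a form of Mills' theorem on marginal values
\cite{Mills}.

\begin{lemma}\label{L:Mills}
Let $p\in Z$, let $\delta>0$, and let $\mathcal A\subset\mathbb S_+$ be compact.
There is an $M<\infty$ such that, for all $a\in\mathcal A$ and
$\eps\in(0,1/M]$, some splitting satisfies
\[
\Cov(x,\xi)\le a,\qquad\max_i|\xi_i|\le M,\qquad
g(p,x,\eps\xi)\ge\eps(\psi(p,a)-\delta).
\]
\end{lemma}
\begin{proof}
Fix $a$ and a maximizer $(x^0,\xi^0)$ for $\psi(p,a)$. Put
\[
c_j:=\sum_ix^0_i\ip{\xi^0_i}{A_{ij}},\qquad
J_0:=\Bigl\{j:\sum_ix^0_i\ip{p}{A_{ij}}=0\Bigr\}.
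\]
Let $\mathcal C$ be the cone generated by $\Delta(I)-x^0$. Then $Y(p)$ consists
of those $y\in\Delta(J_0)$ for which $\sum_i\eta_i\ip{p}{A_iy}\le0$ for all
$\eta\in\mathcal C$. By linear programming duality, there is an
$\eta\in\mathcal C$ with
\[
\sum_i\eta_i\ip{p}{A_{ij}}+c_j\ge\min_{y\in Y(p)}\sum_{j'}y_{j'}c_{j'}=\psi(p,a),
\qquad j\in J_0.
\]
For small $\delta'>0$, put $x:=x^0+\eps\eta$ and
$\xi_i:=(1-\delta')x^0_i\xi^0_i/x_i$, with $\xi_i:=0$ if $x_i^0=0$. For small
$\eps$, this is a splitting, $\xi$ is bounded uniformly in $\eps$, and
$\Cov(x,\xi)\le a$. The columns outside $J_0$ pay at least a positive
constant. Hence $g(p,x,\eps\xi)\ge\eps(\psi(p,a)-\delta/2)$.

For $a'$ near $a$, write $\xi_i=a^{1/2}\zeta_i$ with $\zeta_i$ in the range of
$a$, and use $a'^{1/2}\zeta_i$. This changes $g$ by at most
$\eps C_0|a^{1/2}-a'^{1/2}|$. By \eqref{E:holder}, one constant $M$ works on a
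neighborhood of $a$. Compactness of $\mathcal A$ finishes the proof.
\end{proof}

\subsection{The limit inequality}\label{SS:limit}
Let $W_m:F\to\R$ be the least concave majorant of the restriction of $V_m$ to
$Z$. Then $W_m\le V_m$, with equality on $Z$, and \eqref{E:mono} holds for $W$
on all of $F$. By \eqref{E:rec},
\begin{equation}\label{E:W}
W_m(p)\ge\eps_mg(p,x,\xi)+\sum_ix_iW_{m+1}(p+\xi_i)
\quad\text{if $p\in Z$ and all $p+\xi_i\in F$.}
\end{equation}

Consider evaluations $\theta^n$ with $\mu(\theta^n)\to0$. For the $n$th one,
put $w^n(t,\cdot):=W_m$ for $t\in[t_m,t_{m+1})$ and $w^n(1,\cdot):=0$. The
functions $w^n$ take values in $[0,C_0]$ and are concave in the second
variable. For $t\le t'$,
\[
0\le w^n(t,\cdot)-w^n(t',\cdot)\le C_0\sqrt{t'-t+\mu(\theta^n)^2}.
\]
Fix a face $G$ of $F$. After passing to a subsequence, $(w^n)$ converges
locally uniformly on $[0,1]\times\ri G$. Put $w:=\liminf_nw^n$ on
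$[0,1]\times G$. On compact subsets of $\ri G$, all the functions
$w^n(t,\cdot)$ and $w(t,\cdot)$ have a common Lipschitz constant.

\begin{definition}
Let $q=(z,q')$, $z\in\R^d$, $d\ge1$, be orthonormal coordinates on the affine
hull of $G$. Let $U\subset\R^d$ be an open ball, and let $f$ be semialgebraic
and $C^2$ near $\bar U$. We call $\Phi(z):=(z,f(z))$ a \emph{patch} of dimension
$d$ if $\Phi(\bar U)\subset Z\cap\ri G$.
\end{definition}

Given a patch and a symmetric nonnegative $d\times d$ matrix $\alpha$, put
\begin{gather*}
\hat w(t,z,\nu):=w\bigl(t,(z,f(z)+\nu)\bigr),\\
a(z,\alpha):=D\Phi(z)\,\alpha\,D\Phi(z)^\top,\qquad
b(z,\alpha):=\tfrac12\sum_{l,l'}\alpha_{ll'}\partial_{ll'}f(z).
\end{gather*}
Define $\hat W_m(z,\nu)$ in the same way as $\hat w$. If $d=\dim G$, then $f$,
$\nu$, and $b$ are absent.

\begin{lemma}\label{L:super}
Let $\Phi$ be a patch and $\delta\in(0,1)$. There is a semialgebraic set
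$N\subset U$ with $\dim N<d$ such that every $z^0\in U\setminus N$ is the center
of an open ball $B$, $\bar B\subset U$, with the following properties. Put
$\gamma(\alpha):=\psi(\Phi(z^0),a(z^0,\alpha))$. For every $\alpha$ with
$|\alpha|\le1/\delta$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $|\psi(\Phi(z),a(z,\alpha))-\gamma(\alpha)|\le\delta$ for all $z\in B$.
\item There is a Borel choice $\pi_\alpha(t,z)$ of a supergradient of
$\hat w(t,z,\cdot)$ at $0$ such that, in the sense of distributions on
$(0,1)\times B$,
\begin{equation}\label{E:super}
\Bigl(\partial_t+\tfrac12\tr(\alpha D_z^2)\Bigr)\hat w(t,z,0)
-\pi_\alpha(t,z)\cdot b(z,\alpha)\le2\delta-\gamma(\alpha).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1.} Let $M(z)$ be the infimum of the constants in
Lemma~\ref{L:Mills} for $p=\Phi(z)$ and
$\mathcal A=\{a(z,\alpha):|\alpha|\le1/\delta\}$. This is a finite semialgebraic
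function. By \eqref{E:holder}, every function
$z\mapsto\psi(\Phi(z),a(z,\alpha))$ with $|\alpha|\le1/\delta$ is within
$\delta/3$, uniformly on $U$, of one of finitely many such functions. By (A2),
these finitely many functions and $M$ are continuous outside a relatively
closed semialgebraic set $N$ with $\dim N<d$. For a small ball $B$ around
$z^0\notin N$, claim (i) holds and $M$ is bounded on $B$.

\textit{Step 2.} Fix $\alpha$. For small $\eta>0$, the function
\[
h_\eta(t,z):=\eta^{-1}\bigl[\hat w(t,z,-\eta b(z,\alpha))-\hat w(t,z,0)\bigr]
\]
is continuous on $(0,1)\times B$. Let $\varphi$ be smooth, and suppose that
$\hat w(\cdot,\cdot,0)-\varphi$ has a strict local minimum at
$(t^*,z^*)\in(0,1)\times B$. We claim that
\begin{equation}\label{E:visc}
\partial_t\varphi+\tfrac12\tr(\alpha D^2_z\varphi)+h_\eta\le2\delta-\gamma(\alpha)
\quad\text{at $(t^*,z^*)$.}
\end{equation}
Minimize $\hat W_m(z,0)-\varphi(t_m,z)$ over all $(m,z)$ with $(t_m,z)$ in a
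small closed neighborhood of $(t^*,z^*)$. The minimizers, whose dependence on
$n$ we suppress, satisfy $(t_m,z)\to(t^*,z^*)$. Put $\eps:=\eps_m$ and
$p:=\Phi(z)$.

Take $(x,\xi)$ from Lemma~\ref{L:Mills} for $a=a(z,\alpha)$. On the support of
$x$, we have $\xi_i=D\Phi(z)\zeta_i$, where the $\zeta_i$ are bounded,
$\sum_ix_i\zeta_i=0$, and $\sum_ix_i\zeta_i\zeta_i^\top\le\alpha$. Let $i$ have law $x$.
Add to $\zeta_i$ an independent, centered, uniformly bounded random vector so
that the sum $\zeta$ has covariance exactly $\alpha$. Put
\[
\beta:=\E f(z+\eps\zeta)-f(z)=\eps^2b(z,\alpha)+o(\eps^2),\qquad
Q:=\Phi(z+\eps\zeta)-(0,\beta).
\]
Then $Q\in\ri G$ for large $n$, $\E Q=p$, and
$\E[Q\mid i]=p+\eps\xi_i+O(\eps^2)$. Apply \eqref{E:W} to the posteriors
$\E[Q\mid i]$. By (i) and the concavity of $W_{m+1}$,
\begin{equation}\label{E:step}
\hat W_m(z,0)\ge\eps^2(\gamma(\alpha)-2\delta)
+\E\hat W_{m+1}(z+\eps\zeta,-\beta)-O(\eps^3).
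\end{equation}
Write $z':=z+\eps\zeta$ and $b':=b(z',\alpha)$. For $\eps^2\le\eta$, the Lipschitz
bound and concavity in $\nu$ give
\begin{align*}
\hat W_{m+1}(z',-\beta)-\hat W_{m+1}(z',0)
&\ge\frac{\eps^2}{\eta}\bigl[\hat W_{m+1}(z',-\eta b')-\hat W_{m+1}(z',0)\bigr]-o(\eps^2)\\
&=\eps^2h_\eta(t^*,z^*)-o(\eps^2).
\end{align*}
Since $t_{m+1}=t_m+\eps^2$, minimality gives
\begin{align*}
\E\hat W_{m+1}(z',0)-\hat W_m(z,0)&\ge\E\varphi(t_m+\eps^2,z')-\varphi(t_m,z)\\
&=\eps^2\bigl(\partial_t\varphi+\tfrac12\tr(\alpha D_z^2\varphi)\bigr)(t^*,z^*)+o(\eps^2).
\end{align*}
Inserting these two bounds in \eqref{E:step} proves \eqref{E:visc}.

\textit{Step 3.} By (A3), $\hat w(\cdot,\cdot,0)$ satisfies \eqref{E:visc} in the
sense of distributions. As $\eta\downarrow0$, the functions $h_\eta$ converge
boundedly to the minimum of $-\pi\cdot b(z,\alpha)$ over the supergradients
$\pi$ of $\hat w(t,z,\cdot)$ at $0$. Let $\pi_\alpha$ be a Borel choice of a
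minimizer. Then \eqref{E:super} follows.
\end{proof}

\section{Lower bound}
We keep the notation of Section~\ref{SS:limit}.

\subsection{The interior of a face}
\begin{proposition}\label{P:interior}
Let $q$ be a $G$-valued It\^o martingale on $[t,1]$ with $q_t=p\in\ri G$. Let
$\tau\le1$ be a stopping time up to which $q$ stays in a fixed compact subset
of $\ri G$. Then
\begin{equation}\label{E:interior}
w(t,p)\ge\E\Bigl[\int_t^\tau\psi(q_s,a_s)\,ds+w(\tau,q_\tau)\Bigr].
\end{equation}
\end{proposition}
\begin{proof}
All processes are considered up to time $\tau$. The function $w$ is concave
in $q$ and nonincreasing in time, so $w(s,q_s)$ is a bounded continuous
supermartingale. Write it as a martingale minus a continuous nondecreasing
process $D$. Let $\dot D$ be the density of the absolutely continuous part of
$dD$. Since $\psi=0$ on $G\setminus Z$, it suffices to prove that
\begin{equation}\label{E:claim}
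\dot D_s\ge\psi(q_s,a_s)\quad\text{a.e.\ on }\{q_s\in\Sigma\}
\end{equation}
for every semialgebraic set $\Sigma\subset Z\cap\ri G$.

We use induction on $d=\dim\Sigma$. If $d=0$, then $a_s=0$ a.e.\ on
$\{q_s\in\Sigma\}$ by (A4), and \eqref{E:claim} holds. Let $d\ge1$. By (A2),
$\Sigma$ is covered by a semialgebraic set of smaller dimension and countably
many patches of dimension $d$. Fix one such patch. Put $z_s$ for the first $d$
coordinates of $q_s$, put $\nu_s:=q_s'-f(z_s)$, and write
$d\qv{z}_s=\alpha_s\,ds$. The drift of $\nu$ is $-b(z_s,\alpha_s)\,ds$. By (A4),
$d\qv{\nu}$ does not charge $\{\nu=0\}$. Hence $a_s=a(z_s,\alpha_s)$ a.e.\ on
that set.

Fix $\delta$, and take $N$ and $B$ from Lemma~\ref{L:super}. Put
\[
\Gamma:=\{s:z_s\in B,\ \nu_s=0,\ |\alpha_s|\le1/\delta\}.
\]
The induction hypothesis applies to $\Phi(N)$, countably many balls $B$ cover
$U\setminus N$, and $\delta$ is arbitrary. So it is enough to show that
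\begin{equation}\label{E:claim2}
\dot D_s\ge\psi(q_s,a_s)-4\delta\quad\text{a.e.\ on }\Gamma.
\end{equation}
Let $O\subset(0,1)\times\ri G$ be the product of a closed interval and a closed
ball whose $z$-projection lies in $B$. Let $\sigma\le\sigma'\le\tau$ be stopping
times such that, on $\{\sigma<\sigma'\}$, we have $(s,q_s)\in O$ for all
$s\in[\sigma,\sigma']$.

\textit{Step 1.} Let $\chi_h$ be a smooth probability density on $\R^{1+d}$
supported in the ball of radius $h$. Put
\[
\Theta_c(z,q'):=(z-c,\;q'+f(z-c)-f(z)),\qquad
\bar w(s,q):=\int w(s-r,\Theta_c(q))\chi_h(r,c)\,dr\,dc.
\]
For small $h$, this is defined on $O$, and $\bar w\to w$ uniformly as $h\to0$.
Locally, $w(s,\cdot)$ is an infimum of affine functions with uniformly bounded
slopes. Moreover, $D^2\Theta_c\to0$ uniformly as $c\to0$. Thus there are
$\kappa_h\to0$ such that $\bar w-\kappa_h|q|^2$ is concave in $q$ on $O$. It is
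also nonincreasing in time. Consequently, $\bar w(s,q_s)$ is a continuous
semimartingale on $[\sigma,\sigma']$, and its finite variation part $L$ satisfies
\begin{equation}\label{E:off}
dL_s\le\kappa_h\tr a_s\,ds.
\end{equation}

\textit{Step 2.} Fix $\alpha$ with $|\alpha|\le1/\delta$. Put
$\phi:=\chi_h*\hat w(\cdot,\cdot,0)$ and $\bar\pi_\alpha:=\chi_h*\pi_\alpha$.
These are smooth functions of $(s,z)$. The supergradients are bounded, and $b$
is uniformly continuous. So, for $h$ small independently of $\alpha$,
\eqref{E:super} gives
\begin{equation}\label{E:smooth}
\partial_t\phi+\tfrac12\tr(\alpha D_z^2\phi)-\bar\pi_\alpha\cdot b(z,\alpha)
\le3\delta-\gamma(\alpha).
\end{equation}
The maps $\Theta_c$ preserve $\nu$. Averaging the supergradient inequality
therefore shows that the continuous semimartingale
\[
\phi(s,z_s)+\bar\pi_\alpha(s,z_s)\cdot\nu_s-\bar w(s,q_s)
\]
is nonnegative. It vanishes when $\nu_s=0$. By (A4), its finite variation part
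is a nonnegative measure on $\{\nu=0\}$. Apply It\^o's formula to the first two
terms. On $\{\nu=0\}$, the covariation of $z$ and $\nu$ vanishes, so
\[
dL_s\le\Bigl[\partial_t\phi+\tfrac12\tr(\alpha_sD_z^2\phi)
-\bar\pi_\alpha\cdot b(z_s,\alpha_s)\Bigr]ds\quad\text{on }\{\nu=0\}.
\]
This holds simultaneously for all $\alpha$ in a countable dense set. At each
time $s\in\Gamma$, let $\alpha\to\alpha_s$ along that set. The functions
$\bar\pi_\alpha$ are uniformly bounded, and $\gamma$ is continuous. Hence
\eqref{E:smooth} and Lemma~\ref{L:super}(i) yield
\begin{equation}\label{E:on}
dL_s\le(3\delta-\gamma(\alpha_s))\,ds\le(4\delta-\psi(q_s,a_s))\,ds\quad\text{on }\Gamma.
\end{equation}

\textit{Step 3.} Use \eqref{E:on} on $\Gamma$ and \eqref{E:off} elsewhere, take
expectations, and let $h\to0$. We obtain
\[
\E[D_{\sigma'}-D_\sigma]\ge\E\int_\sigma^{\sigma'}\one_\Gamma(s)\,(\psi(q_s,a_s)-4\delta)\,ds.
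\]
The same holds on every stochastic subinterval. Thus
$D-\int\one_\Gamma(\psi-4\delta)\,ds$ is a submartingale on $[\sigma,\sigma']$.
Being continuous and of finite variation, it is nondecreasing there. Up to a
null set of times, $\Gamma$ is covered by countably many such intervals, with
countably many sets $O$. This proves \eqref{E:claim2}.
\end{proof}

\subsection{The boundary of a face}
We say that a function $w$ \emph{dominates} at $(t,p)\in[0,1]\times F$ if
$w(t,p)\ge\E\int_t^1\psi(q_s,a_s)\,ds$ for every $F$-valued It\^o martingale on
$[t,1]$ with $q_t=p$. Such a martingale stays in every face that contains $p$.

\begin{lemma}\label{L:face}
Let $w:[0,1]\times G\to[0,\infty)$ be bounded, Borel, concave in the second
variable, and nonincreasing in the first. Suppose that $w$ satisfies the
conclusion of Proposition~\ref{P:interior} and dominates on
$[0,1]\times(G\setminus\ri G)$. Then $w$ dominates on $[0,1]\times G$.
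\end{lemma}
\begin{proof}
Let $q$ start at $p\in\ri G$ at time $t$. We realize it on the canonical space
of continuous paths. Let $\tau$ be its exit time from $\ri G$, and let
$\tau_l$ be the first time at which it is within $1/l$ of $G\setminus\ri G$.
Cap both at $1$, so that $\tau_l\uparrow\tau$. By the conditional Jensen
inequality and monotonicity,
\[
\E w(\tau_l,q_{\tau_l})\ge\E w(\tau_l,q_\tau)\ge\E w(\tau,q_\tau).
\]
Hence \eqref{E:interior} for $\tau_l$ implies \eqref{E:interior} for $\tau$.
Under almost every regular conditional law given $\mathcal F_\tau$, the process
$q$ is an It\^o martingale after time $\tau$ (Theorem~1.2.10 in \cite{SV}). The
hypothesis on the boundary, together with $w\ge0$ when $\tau=1$, gives
$w(\tau,q_\tau)\ge\E[\int_\tau^1\psi(q_s,a_s)\,ds\mid\mathcal F_\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
We show by induction on $\dim G$ that, for every sequence with
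$\mu(\theta^n)\to0$, the function $\liminf_nw^n$ dominates on $[0,1]\times G$.
This is trivial if $G$ is a point. In general, fix $(t,p)$. Pass to a
subsequence that realizes $\liminf_nw^n(t,p)$ and converges locally uniformly
on $[0,1]\times\ri G$. The induction hypothesis applies to this subsequence, so
Proposition~\ref{P:interior} and Lemma~\ref{L:face} give the claim. Finally,
$e_{\theta^n}(p^0)\ge w^n(0,p^0)$.
\end{proof}

\section{Convergence}
Lower semicontinuity of $Y$ enters only through the following lemma.

\begin{lemma}\label{L:upper}
Let $q\in F$ and $\delta>0$. Suppose that $q\notin Z$ or that $Y$ is lower
semicontinuous at $q$. Then there is a $\kappa>0$ such that
\[
g(p,x,\xi)\le\psi(q,a)+\delta\sqrt{\tr a},\qquad a:=\Cov(x,\xi),
\]
for every $p\in\Delta$ with $|p-q|<\kappa$ and every splitting with
$\tr a<\kappa$.
\end{lemma}
\begin{proof}
Suppose that the inequality fails along $(p_n,x^n,\xi^n)$, where $p_n\to q$ and
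$c_n:=\sqrt{\tr a_n}\to0$. Then $g(p_n,x^n,\xi^n)>0$. Hence $c_n>0$ and
$\min_j\sum_ix^n_i\ip{p_n}{A_{ij}}\ge-C_0c_n$. Along a subsequence,
\[
x^n\to x,\qquad a_n/c_n^2\to a,\qquad x^n_i\xi^n_i/c_n\to\omega_i.
\]
The strategy $x$ guarantees $0$ at $q$, so $q\in Z$ and $x\in X(q)$. Also,
$\sum_i\omega_i=0$ and \eqref{E:schur} holds. Given $y\in Y(q)$, choose
$y_n\in Y(p_n)$ with $y_n\to y$. By \eqref{E:g},
\[
\psi(q,a)+\delta\le\lim_n\frac1{c_n}\sum_ix_i^n\ip{\xi^n_i}{A_iy_n}
=\sum_i\ip{\omega_i}{A_iy}.
\]
Minimizing over $y$ contradicts the definition of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:conv}]
By Theorem~\ref{T:lower}, only the upper bound remains. Consider a sequence of
evaluations with $r:=\mu(\theta)^{1/2}\to0$ along which $e_\theta(p^0)$
converges. We suppress its index. Note that $\eps_m\le r^2$. Let $(p_m)$ be an
optimal martingale with $p_1=p^0$.

\textit{Step 1.} Let $N$ be the largest $m$ with $t_m\le1-r$. Then
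$r\le1-t_N\le2r$ and $\sum_{m\ge N}\eps_m\ge1/r$. We apply \eqref{E:AM} before
and after stage $N$ and use $V_1(p^0)\ge0$. This gives
\begin{equation}\label{E:tail}
e_\theta(p^0)\le\E\sum_{m<N}\eps_mg_m+C_0\sqrt{2r},\qquad
\E[-\Cav u(p_N)]\le2C_0r.
\end{equation}

\textit{Step 2.} At stage $m$, call an action $i$ \emph{small} if
$|\xi_{m,i}|\le r$. Let $\bar\xi_m$ be the conditional mean of $\xi_{m,i}$ under
$x_m$ given that $i$ is small, or zero if this event is null. Put
\[
\tilde\xi_{m,i}:=(\xi_{m,i}-\bar\xi_m)\one_{\{i\text{ small}\}},\qquad
\tilde a_m:=\Cov(x_m,\tilde\xi_m),\qquad
\rho_m:=g(p_m,x_m,\tilde\xi_m)^+.
\]
Then $\sum_ix_{m,i}|\xi_{m,i}-\tilde\xi_{m,i}|\le2r^{-1}\tr\Cov(x_m,\xi_m)$.
Therefore
\begin{equation}\label{E:trunc}
e_\theta(p^0)\le\E\sum_{m<N}\eps_m\rho_m+o(1),\qquad
\rho_m\le C_0\sqrt{\tr\tilde a_m}\le2C_0r.
\end{equation}

\textit{Step 3.} Generate the actions from a Brownian motion as follows. Its
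increment on $[2m-2,2m-1]$ decides whether $i_m$ is small and, if it is not,
selects $i_m$. Its increment on $[2m-1,2m]$ selects $i_m$ if it is small. Let
$q$ be the martingale of conditional expectations of $p_N$ in the Brownian
filtration. It is continuous, and $q_{2m-2}=p_m$.

Put $Q_m:=\qv{q}_{2m}-\qv{q}_{2m-1}$. Its conditional mean at time $2m-2$ is
$\tilde a_m$. On $[2m-1,2m]$, the martingale $q$ stays within $2r$ of
$q_{2m-1}$. Hence $\E(\tr Q_m)^2\le8r^2\,\E\tr Q_m$. By Doob's inequality,
\begin{equation}\label{E:LLN}
\max_{l<N}\Bigl|\sum_{m\le l}(Q_m-\tilde a_m)\Bigr|\to0\quad\text{in }L^2.
\end{equation}

Let $T$ and $R$ start at zero and be linear on each interval $[2m-2,2m]$,
$m<N$, with increments $\eps_m^2$ and $\eps_m\rho_m$, respectively.
Reparametrize $(q,\qv{q},T,R)$ by the clock $T+\tr\qv{q}$, and keep all four
processes constant after the clock stops. The final value of the clock has
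mean at most $2$. Now $T$ and $\qv{q}$ are $1$-Lipschitz. By \eqref{E:trunc}
and \eqref{E:LLN},
\[
0\le R_{s'}-R_s\le C_0(s'-s)+o(1),
\]
where the error tends to zero in probability, uniformly in $s\le s'$.

Thus the four processes are tight for locally uniform convergence on
$[0,\infty)$. By Skorokhod's representation, we may assume that they converge
almost surely along a subsequence, jointly with the error in \eqref{E:LLN}.
Denote the limit by $(q^*,\Lambda,T^*,R^*)$. In the filtration generated by
$(q^*,\Lambda,T^*)$, the process $q^*$ is a martingale with
$d\qv{q^*}_s=d\Lambda_s=a_s\,ds$. Moreover, $T^*$ and $R^*$ are Lipschitz, and
$T^*_\infty\le1$.

By \eqref{E:tail} and Jensen's inequality, $\Cav u(q^*_s)=0$. Since
$q^*_0=p^0$, the martingale $q^*$ takes values in $F$. Also,
$\E R_\infty^2\le C_0^2$ and $\mathbb P(R_s\ne R_\infty)\le2/s$. Hence
\eqref{E:trunc} gives
\begin{equation}\label{E:R}
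\lim e_\theta(p^0)\le\E R^*_\infty.
\end{equation}

\textit{Step 4.} We claim that, almost surely and for almost every $s$,
\begin{equation}\label{E:Rdot}
\dot R^*_s\le\sqrt{\dot T^*_s}\;\psi(q^*_s,a_s).
\end{equation}
Suppose first that Lemma~\ref{L:upper} applies at $q^*_s$. The function
$\psi^\delta(a):=\psi(q^*_s,a)+\delta\sqrt{\tr a}$ is concave, nondecreasing, and
homogeneous of degree $1/2$. For small $h$, and far enough along the sequence,
$\rho_m\le\psi^\delta(\tilde a_m)$ for all stages that lie within the clock
interval $[s,s+h]$. Summing over these stages and using Jensen's inequality,
\[
\sum\eps_m\rho_m\le\sum\eps_m^2\,\psi^\delta(\tilde a_m/\eps_m^2)
\le\Bigl(\sum\eps_m^2\Bigr)^{1/2}\psi^\delta\Bigl(\sum\tilde a_m\Bigr).
\]
The two stages at the ends of the interval contribute $o(1)$. By \eqref{E:LLN},
\[
R^*_{s+h}-R^*_s\le\sqrt{T^*_{s+h}-T^*_s}\;\psi^\delta(\Lambda_{s+h}-\Lambda_s).
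\]
Dividing by $h$ and letting $h\to0$ and then $\delta\to0$ gives \eqref{E:Rdot}.

The same argument with $C_0\sqrt{\tr a}$ in place of $\psi^\delta$ shows that
$\dot R^*_s\le C_0\sqrt{\tr a_s}$ a.e. By Assumption~\ref{A:lsc}, the remaining
values of $q^*_s$ form a finite set. On that set $a_s=0$ a.e., by (A4). So
\eqref{E:Rdot} holds there too.

\textit{Step 5.} For $\delta\in(0,1)$, put
$S_s:=(1-\delta)T^*_s+\delta(1-e^{-s})$. Then $\dot S>0$ a.e.\ and
$S_\infty\le1$. Run $q^*$ with the inverse of $S$, and keep it equal to
$q^*_\infty$ on $[S_\infty,1]$. The result is an $F$-valued It\^o martingale on
$[0,1]$ whose covariance density at time $S_s$ is $a_s/\dot S_s$. By
homogeneity and \eqref{E:Rdot},
\[
\Psi(p^0)\ge\E\int_0^\infty\sqrt{\dot S_s}\;\psi(q^*_s,a_s)\,ds
\ge\sqrt{1-\delta}\;\E R^*_\infty.
\]
Together with \eqref{E:R}, this proves the first assertion. The others follow
because $|\theta|_2^2$ equals $1/n$ for the $n$-stage game and
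$\lambda/(2-\lambda)$ for $\theta_m=\lambda(1-\lambda)^{m-1}$.
\end{proof}

\section{Exact order and nonconvergence}
\begin{proof}[Proof of Theorem~\ref{T:order}]
For $p\in Z$, put $I(p):=\{i:\ip{p}{A_iy(p)}=0\}$. Every $x\in X(p)$ is
supported in $I(p)$. Since $y(p)$ is unique, strict complementarity \cite{GT}
provides an $x\in X(p)$ whose support is exactly $I(p)$.

Suppose that $y(\cdot)$ takes finitely many values on each $Z\cap\ri G$. Split
such a set into finitely many parts on which $y(\cdot)=y$ and $I(\cdot)=I'$ are
constant. Let $q$ be an It\^o martingale. While $q$ is in one part, the
martingales $\ip{q}{A_iy}$, $i\in I'$, vanish. By (A4), the range of $a_s$ is
then a.e.\ orthogonal to these vectors $A_iy$, so $\psi(q_s,a_s)=0$. Thus $w=0$
satisfies \eqref{E:interior} on every face. Lemma~\ref{L:face} and induction on
$\dim G$ give $\Psi(p^0)=0$.

Conversely, suppose that $y(\cdot)$ takes infinitely many values on
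$Z\cap\ri G$ and that $\Psi(p^0)=0$. By (A2), there is a patch $\Phi$ of
dimension one along which $I(\cdot)$ and the support of $y(\cdot)$ are constant,
and along which $y(\cdot)$ has a nonzero derivative $\dot y$.

By Theorem~\ref{T:conv}, $w^n(0,p^0)\to0$. The functions $w^n$ are nonnegative,
concave, and nonincreasing in time, and $p^0\in\ri F$. Hence $w\equiv0$. Apply
Lemma~\ref{L:super} with $\alpha=1$ and a sequence $\delta\to0$. It shows that
$\psi(p,ee^\top)=0$ for $p=\Phi(z)$, $e=\Phi'(z)$, and all $z$ outside a
countable set. Fix such a $z$ and an $x\in X(p)$ with support $I(p)$.

Testing with splittings parallel to $e$ shows that $\ip{e}{A_iy(p)}$ has the
same value $c$ for all $i\in I(p)$. Differentiating $\ip{p}{A_iy(p)}=0$ along
the patch gives $\ip{p}{A_i\dot y}=-c$ for these $i$. The vector $\dot y$
vanishes outside the support of $y(p)$, and $\sum_ix_i\ip{p}{A_{ij}}=0$ for $j$
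in that support. Hence $c=0$. For small $h$, it follows that $y(p)+h\dot y$
belongs to $\Delta(J)$ and is optimal at $p$. This contradicts uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Use the coordinates $(s,\nu)$ of Example~\ref{Ex:curves}, and let $p^0=(0,0)$.
Player~1 has the four actions $(\iota_1,\iota_2)\in\{-1,1\}^2$. Player~2 has five
actions, with payoffs
\[
\iota_1\nu\qquad\text{and}\qquad
\iota_2s-\iota_1\nu+\eta_1(\iota_1-\nu)+\eta_2\iota_2,\quad
(\eta_1,\eta_2)\in\{-1,1\}^2.
\]
These are affine in $(s,\nu)$, so they define vectors $A_{ij}$. In the
nonrevealing game, Player~1 guarantees $-\nu^2$ with $\E\iota_1=\nu$ and
$\E\iota_2=0$. Player~2 holds him to $-\nu^2$ by mixing the last four columns
with $\E\eta_1=\nu$ and $\E\eta_2=-s$. Thus $u=\Cav u=-\nu^2$, and $Z$ is the
segment $\{\nu=0\}$.

(i) Put $c:=1/(32\sqrt n)$. By concavity, it suffices to bound $v_n$ from below
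at the two points $(0,\pm\sqrt c)$. Player~1 keeps $\nu$ fixed. At each stage he
draws $\iota_1$ with mean $\nu$, independently of everything else. While
$|s|<1/8$, he uses $\iota_2=\pm1$ with equal total probabilities, in such a way
that the belief moves from $s$ to $s+2c\iota_2$. The beliefs remain in $\Delta$.
The first column then pays $\nu^2=c$, and every other column pays
$2c-\nu^2=c$.

Once $|s|\ge1/8$, he stops revealing information and gets at least $-c$ per
stage. By Kolmogorov's inequality, this happens within $n$ stages with
probability at most $64\cdot4c^2n=1/4$. Hence
$v_n(p^0)\ge c/2=1/(64\sqrt n)$.

(ii) Let $\theta^n$ be proportional to the sequence of $n$ weights $1$ followed
by $n^4$ weights $n^{-2}$. This sequence has $\ell^2$-norm $\sqrt{n+1}$, so
$\mu(\theta^n)\to0$. Let $(s_m,\nu_m)$ be an optimal martingale, and put
$\sigma^2:=\E\nu_{n+1}^2$. Because of the first column, each stage $m\le n$ pays
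at most $\E|\nu_{m+1}|\le\sigma$. The remaining weights have sum $n^2$ and
$\ell^2$-norm $1$. By \eqref{E:AM},
\[
0\le\sqrt{n+1}\;e_{\theta^n}(p^0)\le n\sigma-n^2\sigma^2+C_0\le\tfrac14+C_0.
\]
This proves (ii). Theorem~\ref{T:lower} now gives $\Psi(p^0)=0$.
\end{proof}

\appendix
\section{Auxiliary results}
We use the following standard facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(A\arabic{enumi})}
\item A set or function defined from semialgebraic data by a first-order
formula over the reals is semialgebraic (Tarski--Seidenberg; see \cite{vdD}).

\item Given finitely many semialgebraic functions on a semialgebraic set, the
set is a finite disjoint union of connected semialgebraic cells on which the
functions are $C^2$. Each cell is a point or the graph of a $C^2$ map over an
open subset of a coordinate subspace (Chapter~7 of \cite{vdD}). The closure of
a semialgebraic set has the same dimension as the set.

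\item Let $\mathcal L$ be a linear degenerate parabolic operator with constant
coefficients, and let $h$ be continuous. A continuous function that satisfies
$\mathcal Lw\le h$ in the viscosity sense satisfies it in the sense of
distributions \cite{Ishii}.

\item Let $M$ be a real continuous semimartingale with finite variation part
$B$. Then $\one_{\{M=0\}}\,d\qv{M}=0$. If $M\ge0$, then
$\one_{\{M=0\}}\,dB\ge0$. These statements follow from the occupation times
formula and Tanaka's formula (Section~VI.1 of \cite{RY}).
\end{enumerate}

\end{document}
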